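# Every rich subspace of $L_1$ contains a rich subspace with the Schur property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets, Kalton and Werner characterised the rich subspaces of $L_1$ and recorded Pełczyński's question whether such a subspace can have the Schur property. We strengthen their characterisation and answer the question: a subspace of a separable nonatomic $L_1$-space is rich if and only if it contains a rich subspace with the Schur property. We also determine the best quantitative Schur constant of a rich subspace. It equals $3$ and is attained.

## 1. Introduction

Let $L_1=L_1(\Omega,\Sigma,\lambda)$ be real or complex, where $\lambda$ is a nonatomic probability measure. We assume that $L_1$ is separable; Remark 6.1 shows that this is necessary. Subspaces are closed. For a subspace $Y$, let $C_Y$ be the closure in $L_1$ of its unit ball $\operatorname{Ball}(Y)$ for convergence in measure. Let $\Sigma^+$ denote the sets of positive measure.

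Narrow operators were defined in [KSW] for arbitrary spaces with the Daugavet property. On $L_1$ they have the following description ([KSW, Theorem 6.1]; see [KKW, Theorem 2.1] for complex scalars).

> **(N)** An operator $T$ from $L_1$ to a Banach space is *narrow* if and only if for every $A\in\Sigma^+$ there are functions $s_n\ge0$, vanishing off $A$, such that $\int s_n=\lambda(A)$, $\lambda(s_n>0)\to0$ and $\|T(s_n-1_A)\|\to0$.

A subspace $X$ is *rich* if the quotient map $L_1\to L_1/X$ is narrow. Equivalently, every subspace between $X$ and $L_1$ has the Daugavet property. Finite-codimensional subspaces of rich subspaces are rich [KSW, Section 5]. Throughout, "rich" means rich in $L_1$.

An operator $T$ is *PP-narrow*, after Plichko and Popov [PP], if for every $A\in\Sigma^+$ and $\varepsilon>0$ there is a function $r$ with $r^2=1_A$, $\int r=0$ and $\|Tr\|<\varepsilon$. Every PP-narrow operator is narrow.

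### Previous results

**Theorem** (Kadets–Kalton–Werner [KKW, Proposition 2.2 and Theorem 2.4]). *If $X$ is rich, then $\frac12\operatorname{Ball}(L_1)\subset C_X$. Moreover, $X$ is rich if and only if $\frac12\operatorname{Ball}(L_1)\subset C_Y$ for every one-codimensional subspace $Y$ of $X$.*

They also proved that $r\operatorname{Ball}(L_1)\subset C_X$ with $r>\frac12$ forces $X=L_1$. In this sense rich subspaces are as large as proper subspaces can be. Their paper ends with two questions of Pełczyński. The second, on quotients, was answered in [KShW]. The first is:

> *Is there a rich subspace of $L_1$ with the Schur property?*

The closest result I know is that of Kadets and Werner [KW]. Refining a construction of Bourgain and Rosenthal [BR], they obtained a subspace of $L_1$ with both the Schur and the Daugavet property. Its Schur property comes from precompactness of the unit ball in measure. As they point out, this precompactness excludes richness. The same obstruction applies to the recent quantitative version of their construction in [O].

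### New results

The first theorem adds a structural condition, (iii), to the Kadets–Kalton–Werner characterisation. The case $X=L_1$ already answers Pełczyński's question.

**Theorem A.** *For a subspace $X$ of $L_1$ the following are equivalent.*

*(i) $X$ is rich.*

*(ii) $\frac12\operatorname{Ball}(L_1)\subset C_Y$ for every one-codimensional subspace $Y$ of $X$.*

*(iii) $X$ contains a rich subspace that has the Schur property and a finite-dimensional decomposition.*

There is a corresponding characterisation of narrow operators.

**Theorem B.** *An operator $T$ on $L_1$ is narrow if and only if its restriction to some rich subspace is compact. In that case, for every $\varepsilon>0$ there is a rich subspace $Z$ with the Schur property such that $T|_Z$ is compact and $\|T|_Z\|\le\varepsilon$.*

For a bounded sequence put $\operatorname{ca}(x_n)=\inf_N\sup_{m,n\ge N}\|x_m-x_n\|$. Following Kalenda and Spurný [KS], a space $Z$ is *$c$-Schur* if every bounded sequence in $Z$ satisfies
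$$\operatorname{ca}(x_n)\le c\sup_{\varphi\in\operatorname{Ball}(Z^*)}\operatorname{ca}(\varphi(x_n)).$$

**Theorem C.** *Suppose that the quotient map $L_1\to L_1/X$ is PP-narrow, for example that $X=L_1$. Then $X$ contains a rich subspace $Z$ with the following properties.*

*(a) For every $\varepsilon>0$ there is a finite-codimensional subspace $Y$ of $Z$ such that $\frac12\operatorname{Ball}(L_1)\subset C_Y$, while every element of $\operatorname{Ball}(Y)$ agrees, off a set of measure at most $\varepsilon$, with a function of norm at most $\frac12+\varepsilon$.*

*(b) $Z$ is $3$-Schur.*

*No rich subspace of $L_1$ is $c$-Schur for any $c<3$.*

Part (a) makes the Kadets–Kalton–Werner inclusion two-sided. The balls $\operatorname{Ball}(Y)$ approach $\frac12\operatorname{Ball}(L_1)$ in the Hausdorff distance associated with convergence in measure. I do not claim a uniform Schur constant for the arbitrary rich spaces $X$ of Theorem A.

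**Corollary D.** *There is a narrow operator on $L_1$ that is not PP-narrow.*

### Method

We build the subspace from finite-dimensional blocks of martingale differences. Each block contains enough of the functions in (N) to give richness, and each of its elements has a definite part of its norm on a small set. A stopping argument transfers this concentration to the closed span.

The main difficulty is to find such blocks on which a given narrow operator is small. This is done by a dichotomy in Section 3. The use of martingale differences and the idea behind Lemma 3.2 go back to [BR]; see also [KW, Lemmas 2.2 and 2.3].

## 2. Preliminaries

In Sections 2–4, $T$ is a fixed narrow operator on $L_1$ with $\|T\|\le1$. An unmarked norm of a function is its $L_1$-norm. Put
$$\omega(f,\tau)=\sup\Big\{\int_B|f|:\lambda(B)\le\tau\Big\}.$$
This is a seminorm in $f$, dominated by $\|f\|$.

A *partition* of $A\in\Sigma^+$ is a finite partition into sets of positive measure, called cells. The conditional expectation for a partition $\mathcal G$ is denoted by $P_{\mathcal G}$. A sequence of successively finer partitions of $A$ is *generating* if the conditional expectations tend strongly to the identity of $L_1(A)$. Such sequences exist by separability.

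An *$\eta$-spike on $A$* is a simple function $s\ge0$, vanishing off $A$, such that
$$\int s=\lambda(A),\qquad \lambda(s>0)\le\eta\lambda(A),\qquad \|T(s-1_A)\|\le\eta\lambda(A).$$
Spikes exist for all $A\in\Sigma^+$ and $\eta>0$: approximate a function in (N) from below by simple functions and renormalise.

When working inside a fixed set $A$, we may replace $\lambda$ by $\lambda/\lambda(A)$ and $T$ by $T|_{L_1(A)}/\lambda(A)$. This preserves the bound on $T$ and all the local notions below. We call this *normalising $A$*, and we then write $1$ for $1_A$.

**Lemma 2.1.** *Let $\mathcal G$ be a partition of $A$ and let $\eta>0$. Then $1_A$ belongs to the closed convex hull of the $\eta$-spikes $s$ on $A$ with $P_{\mathcal G}s=1_A$.*

*Proof.* For a partition $\mathcal H$ refining $\mathcal G$, let $s_{\mathcal H}$ be a sum of $\eta$-spikes, one on each cell of $\mathcal H$. This is an $\eta$-spike on $A$ with $P_{\mathcal H}s_{\mathcal H}=1_A$. The net $(s_{\mathcal H})$ is bounded and simple functions are dense in $L_\infty$, so the net converges weakly to $1_A$. Apply Mazur's theorem. ∎

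**Lemma 2.2.** *Let $\mathcal G_1,\dots,\mathcal G_{R+1}$ be successively finer partitions of a probability space, with conditional expectations $P_n$. For $n\le R$, let $B_n$ be a $\mathcal G_{n+1}$-measurable set with $P_n1_{B_n}\le\beta_n$. Put $B=\bigcup_nB_n$, and let $U_n$ be the complement of $\bigcup_{i<n}B_i$. Then every integrable $v$ satisfies*
$$\sum_{n=1}^R\int_{U_n\cap B_n}|P_{n+1}v-P_nv|\le\int_B|v|+\|v\|\sum_{n=1}^R\beta_n .$$

*Proof.* The sets $U_n\cap B_n$ are disjoint with union $B$, and $U_n\cap B_n$ is $\mathcal G_{n+1}$-measurable. Hence
$$\int_{U_n\cap B_n}|P_{n+1}v|\le\int_{U_n\cap B_n}|v|.$$
Also $\int_{B_n}|P_nv|=\int|P_nv|\,P_n1_{B_n}\le\beta_n\|v\|$. Sum over $n$. ∎

## 3. A local dichotomy

**Definition 3.1.** Let $A\in\Sigma^+$.

* For $0<c\le\frac12$, the set $A$ is **$c$-good** if for every $\eta>0$ there is a finite family $(s_j)_{j\in J}$ of $\eta$-spikes on $A$ satisfying the following two conditions.

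  **(G1)** $\operatorname{dist}(1_A,\operatorname{conv}\{s_j:j\in J\})\le\eta\lambda(A)$.

  **(G2)** Whenever $u=\sum_ja_j(s_j-1_A)$ with $\sum_j|a_j|\le1$, there is $B\subset A$ with
  $$\lambda(B)\le\eta\lambda(A),\qquad \int_B|u|\ge c\|u\|-\eta\lambda(A).$$

* The set $A$ is **tame** if for every $\eta>0$ there is $H<\infty$ such that, for every partition $\mathcal G$ of $A$, some $\eta$-spike $s$ on $A$ satisfies $s\le H$ and $P_{\mathcal G}s=1_A$.

* For $C\ge1$, the set $A$ is **$C$-steep** if for every $\theta>0$ there are $M\ge1$ and $\delta>0$ with the following property. For every $H\ge1$ there is a partition $\mathcal G$ of $A$ such that
$$\int(u-M)^+\le C\int(u-H)^++\theta\tag{3.1}$$
whenever $0\le u\in L_1(A)$, $P_{\mathcal G}u=1_A$ and $\|T(u-1_A)\|\le\delta$.

In the last definition, any partition finer than $\mathcal G$ works as well. We show that tame sets and steep sets are good, and that locally one of the two cases occurs.

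### The tame case

**Lemma 3.2.** *Every tame set is $\frac12$-good.*

*Proof.* Normalise $A$. Fix $0<\theta<1$ and an integer $L\ge2/\theta$. Put $b_0=1$. For $l=1,\dots,L$ in turn, put $p_l=\theta b_{l-1}/L$, let $H_l$ be the bound given by tameness for $p_l$-spikes, and put
$$b_l=\min\{b_{l-1}/2,\ \theta^2/H_l\}.$$
Let $J=\{1,\dots,k\}$, where $k\ge1/b_L$.

For each $l$, choose $p_l$-spikes $s_{l,1},\dots,s_{l,k}$ successively, all bounded by $H_l$. Require each to have conditional expectation $1$ for a partition that makes its predecessors measurable. For fixed $l$, the functions $s_{l,j}-1$ are then orthogonal, and their squared $L_2$-norms are at most $H_l$. Consequently, if $\sum_j|a_j|\le1$, then
$$\Big\|\sum_{j:\,|a_j|\le b_l}a_j(s_{l,j}-1)\Big\|\le(H_lb_l)^{1/2}\le\theta.\tag{3.2}$$

The functions $s_j=L^{-1}\sum_ls_{l,j}$ are $\theta$-spikes. Taking $a_j=1/k$ in (3.2) gives $\|k^{-1}\sum_js_j-1\|\le\theta$.

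Now let $u=\sum_ja_j(s_j-1)$ with $\sum_j|a_j|\le1$. Put
$$v=\frac1L\sum_{l=1}^L\ \sum_{j:\,|a_j|>b_{l-1}}a_j(s_{l,j}-1),\qquad B=\bigcup_{l=1}^L\ \bigcup_{j:\,|a_j|>b_{l-1}}\{s_{l,j}>0\}.$$
Each $j$ satisfies $b_l<|a_j|\le b_{l-1}$ for at most one $l$. Together with (3.2), this gives
$$\|u-v\|\le\theta+2/L\le2\theta.$$
Also $\lambda(B)\le\sum_lp_l/b_{l-1}=\theta$.

The function $v$ has integral zero and is constant off $B$. Therefore
$$\int_B|v|\ge\Big|\int_Bv\Big|=\int_{A\setminus B}|v|.$$
Thus $\int_B|v|\ge\frac12\|v\|$, and hence $\int_B|u|\ge\frac12\|u\|-3\theta$. Take $\theta\le\eta/3$. ∎

### The steep case

Steepness controls only positive combinations of spikes. We reduce arbitrary coefficients to positive ones by averaging along the branches of a long tree.

**Lemma 3.3.** *Every $C$-steep set is $\frac1{2C}$-good.*

*Proof.* Normalise $A$ and fix $0<\theta<1$. Take $M$ and $\delta$ from the definition of steepness. Choose an integer $D\ge M^2/\theta^2$ and put $\gamma=\min\{\delta,\theta/D\}$.

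*Step 1: the tree.* We construct a finite rooted tree whose leaves all have depth $D$. The nodes of depth less than $D$ are processed level by level, and are numbered $\nu=1,2,\dots$ in that order.

When processing $\nu$, put $H_\nu=2^\nu/\theta$. Choose a partition $\mathcal G_\nu$ that refines the earlier partitions, makes all earlier spikes measurable, and works in (3.1) for $H=H_\nu$. Write $P_\nu=P_{\mathcal G_\nu}$. By Lemma 2.1 there are finitely many $\gamma$-spikes $\sigma_x$ and convex weights $\pi_x$ such that
$$P_\nu\sigma_x=1,\qquad\Big\|\sum_x\pi_x\sigma_x-1\Big\|\le\theta.\tag{3.3}$$
Their indices $x$ become the children of $\nu$. Denote the set of these children by $\operatorname{ch}(\nu)$.

The process ends after finitely many nodes, say $R$, have been processed. Let $\mathcal G_{R+1}$ refine $\mathcal G_R$ and make all the spikes measurable.

Let $J$ be the set of leaves. For $j\in J$, let $s_j$ be the average of the $D$ spikes $\sigma_x$ along the branch ending at $j$. Since $D\gamma\le\theta$, each $s_j$ is a $\theta$-spike.

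Let $w(x)$ be the product of the weights along the path to $x$, with $w=1$ at the root. The numbers $w(x)$ sum to $1$ on each level. By (3.3),
$$\Big\|\sum_{j\in J}w(j)s_j-1\Big\|
=\frac1D\Big\|\sum_{\nu=1}^Rw(\nu)\sum_{x\in\operatorname{ch}(\nu)}\pi_x(\sigma_x-1)\Big\|\le\theta .$$
This gives (G1).

*Step 2: reduction to positive combinations.* Let $u=\sum_ja_j(s_j-1)$ with $\sum_j|a_j|\le1$. For a node $x$, let $a(x)$ be the sum of the $a_j$ over the leaves in its subtree. Write $a(x)=\zeta_x|a(x)|$ with $|\zeta_x|=1$. Then
$$u=\frac1D\sum_{\nu=1}^R\sum_{x\in\operatorname{ch}(\nu)}a(x)(\sigma_x-1).$$
Put $m_\nu=\sum_{x\in\operatorname{ch}(\nu)}|a(x)|$. We have $m_\nu\le1$ and $\sum_\nu m_\nu\le D$. Since $a(\nu)=\sum_{x\in\operatorname{ch}(\nu)}a(x)$, expanding the squares gives
$$\sum_\nu\sum_{x\in\operatorname{ch}(\nu)}|a(x)|\,|\zeta_x-\zeta_\nu|^2=2\sum_\nu\big(m_\nu-|a(\nu)|\big)\le2.\tag{3.4}$$
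The inequality holds because the last sum telescopes to $\sum_j|a_j|-|\sum_ja_j|$.

Define
$$u_\nu=\frac1{m_\nu}\sum_{x\in\operatorname{ch}(\nu)}|a(x)|\sigma_x,\qquad \alpha_\nu=\frac{\zeta_\nu m_\nu}D,\qquad v=\sum_\nu\alpha_\nu(u_\nu-1).$$
If $m_\nu=0$, take for $u_\nu$ any $\sigma_x$ with $x\in\operatorname{ch}(\nu)$. By Cauchy–Schwarz and (3.4),
$$\|u-v\|\le\frac2D\sum_\nu\sum_{x\in\operatorname{ch}(\nu)}|a(x)|\,|\zeta_x-\zeta_\nu|\le\frac{2\sqrt{2D}}D\le3\theta.\tag{3.5}$$
Note that $\sum_\nu|\alpha_\nu|\le1$, $\sum_\nu|\alpha_\nu|^2\le1/D$ and $\|v\|\le2$. Each $u_\nu$ is nonnegative and $\mathcal G_{\nu+1}$-measurable, with $P_\nu u_\nu=1$ and $\|T(u_\nu-1)\|\le\delta$.

*Step 3: concentration.* Put
$$S=\sum_\nu|\alpha_\nu|\int(u_\nu-H_\nu)^+ .$$
Write $\ell_\nu=u_\nu\wedge M$ and $h_\nu=(u_\nu-M)^+$, so that
$$u_\nu-1=(\ell_\nu-P_\nu\ell_\nu)+(h_\nu-P_\nu h_\nu).$$
The functions $\ell_\nu-P_\nu\ell_\nu$ are orthogonal and have $L_2$-norm at most $M$. Using (3.1) for the other terms, we obtain
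$$\|v\|\le M/\sqrt D+2(CS+\theta)\le2CS+3\theta.\tag{3.6}$$

Let $B_\nu=\{u_\nu>H_\nu\}$. Then $P_\nu1_{B_\nu}\le1/H_\nu=\theta2^{-\nu}$, so $B=\bigcup_\nu B_\nu$ has measure at most $\theta$. The set $U_\nu$ of Lemma 2.2 is $\mathcal G_\nu$-measurable, whence
$$\int_{A\setminus U_\nu}u_\nu=\lambda(A\setminus U_\nu)\le\theta.$$
It follows that
$$\int_{U_\nu\cap B_\nu}|u_\nu-1|\ge\int_{U_\nu}(u_\nu-H_\nu)^+\ge\int(u_\nu-H_\nu)^+-\theta .$$
Since $P_{\nu+1}v-P_\nu v=\alpha_\nu(u_\nu-1)$, Lemma 2.2 gives $S-\theta\le\int_B|v|+2\theta$. Combining this with (3.5) and (3.6),
$$\int_B|u|\ge S-6\theta\ge\frac{\|u\|}{2C}-9\theta .$$
Take $\theta\le\eta/9$. ∎

### Failure of steepness gives tameness

**Lemma 3.4.** *Let $A_0\in\Sigma^+$. Suppose that, for every $C\ge1$, every subset of $A_0$ of positive measure contains a set of positive measure that is not $C$-steep. Then $A_0$ is tame.*

*Proof.* Normalise $A_0$. Fix $0<\eta<1$ and put $C=1+4/\eta$. Call a bounded function $h\ge0$ on $A_0$ *admissible* if there is a uniformly bounded sequence $w_k\ge0$ on $A_0$, converging weakly to $h$, such that
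$$\limsup_k\lambda(w_k>0)\le\eta\|h\|,\qquad\limsup_k\|T(w_k-h)\|\le\eta\|h\|.$$
The zero function is admissible, and so are finite sums of admissible functions.

*Step 1: if $A\subset A_0$ is not $C$-steep and $0<t\le1$, there is a nonzero admissible $h\le t1_A$.*

Let $\theta>0$ witness the failure of steepness. Choose an integer $N\ge2$ such that $\delta:=1/N\le\eta t\theta/8$. Put $M_i=N^{3i}$ for $0\le i\le N$, and $M=M_N$.

Take a generating sequence $(\mathcal G_k)$ of partitions of $A$. By the failure of steepness there are a number $H$ and functions $0\le u_k\in L_1(A)$ such that
$$P_{\mathcal G_k}u_k=1_A,\qquad\|T(u_k-1_A)\|\le\delta,\qquad\int(u_k-M)^+>C\int(u_k-H)^++\theta.\tag{3.7}$$
Necessarily $H>M$.

Since $\int u_k\le1$, for each $k$ there is $i<N$ with
$$\int(u_k\wedge M_{i+1}-u_k\wedge M_i)\le\delta.$$
Passing to a subsequence, assume that $i$ does not depend on $k$. Write $u_k=\ell_k+m_k+r_k$, where
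$$\ell_k=u_k\wedge M_i,\qquad m_k=u_k\wedge H-u_k\wedge M_{i+1}.$$
All three summands are nonnegative, and $\int r_k\le\delta+\int(u_k-H)^+$. By (3.7),
$$\int m_k\ge(C-1)\int(u_k-H)^++\theta.$$
Hence
$$\int m_k\ge\theta,\qquad\int r_k\le\delta+\frac\eta4\int m_k .$$

Pass to a subsequence along which $\ell_k\to\ell$ and $m_k\to m$ weakly in $L_2$. For $k\ge n$ we have $P_{\mathcal G_n}(\ell_k+m_k)\le1_A$. Letting $k\to\infty$ and then $n\to\infty$ gives $\ell+m\le1_A$. Thus $\|m\|\ge\theta$ and
$$\rho:=\|1_A-\ell-m\|=\lim_k\int r_k\le\delta+\frac\eta4\|m\|.\tag{3.8}$$

We have $\limsup_k\|\ell_k-\ell\|_2^2\le\limsup_k\|\ell_k\|_2^2\le M_i$. After a further passage to a subsequence, we may assume that $|\langle\ell_k-\ell,\ell_{k'}-\ell\rangle|\le1/k'$ whenever $k<k'$.

Put $L=N^2M_i$, and let a bar denote the average over the indices $k+1,\dots,k+L$. Then
$$\limsup_k\|\bar\ell_k-\ell\|_2\le(M_i/L)^{1/2}=\delta,\qquad\lambda(\bar m_k>0)\le L/M_{i+1}=\delta .$$
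Moreover $0\le\bar m_k\le H$ and $\bar m_k\to m$ weakly. The identity
$$\bar m_k-m=(\bar u_k-1_A)-(\bar\ell_k-\ell)-\bar r_k+(1_A-\ell-m)$$
and (3.8) give
$$\limsup_k\|T(\bar m_k-m)\|\le2\delta+2\rho\le4\delta+\frac\eta2\|m\|\le\eta\|m\|.$$
Since also $\delta\le\eta\|tm\|$, the sequence $(t\bar m_k)$ shows that $h=tm$ is admissible.

*Step 2: there is an admissible $h\le1$ with $\|1-h\|\le\eta$.*

Start with $g_0=0$. Given an admissible $g_n\le1$, let $\beta_n$ be the supremum of the norms of admissible functions below $1-g_n$. Obtain $g_{n+1}$ by adding to $g_n$ such a function of norm at least $\beta_n/2$. Then $\sum_n\beta_n\le2$, and $g_n$ increases to some $g\le1$.

If $g\ne1$, some set $\{g\le1-t\}$ with $t>0$ has positive measure. The hypothesis and Step 1 give a nonzero admissible function below $1-g$. This contradicts $\beta_n\to0$. So $h=g_n$ works for large $n$.

*Step 3: conclusion.* Let $(w_k)$ witness the admissibility of this $h$, and put $H_0=\sup_k\|w_k\|_\infty$. By uniform approximation from below, we may take the $w_k$ simple.

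Given a partition $\mathcal G$ of $A_0$, choose a set $Q$ occupying the proportion $\eta$ of each cell, and put
$$y=\eta^{-1}1_Q\,P_{\mathcal G}(1-h).$$
Then $0\le y\le1/\eta$, $\|y\|\le\eta$ and $\lambda(y>0)\le\eta$. Also $P_{\mathcal G}(w_k+y)\to1$ uniformly, and
$$\limsup_k\|T(w_k+y-1)\|\le\eta+\|y\|+\|1-h\|\le3\eta .$$
For large $k$, the function
$$s=\frac{w_k+y}{P_{\mathcal G}(w_k+y)}$$
is therefore a $4\eta$-spike with $P_{\mathcal G}s=1$ and $s\le2(H_0+1/\eta)$. This bound does not depend on $\mathcal G$. Since $\eta$ was arbitrary, $A_0$ is tame. ∎

**Proposition 3.5.** *There are disjoint sets $\Omega_1,\Omega_2,\dots$, some possibly empty, covering $\Omega$ up to a null set, and constants $c_m\in(0,\frac12]$, such that every subset of $\Omega_m$ of positive measure is $c_m$-good. If $T$ is PP-narrow, one can take $\Omega_1=\Omega$ and $c_1=\frac12$.*

*Proof.* Let $A_0\in\Sigma^+$. Suppose that for some $C$ there is a set $A\subset A_0$ in $\Sigma^+$ all of whose subsets in $\Sigma^+$ are $C$-steep. These subsets are then $\frac1{2C}$-good by Lemma 3.3.

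Otherwise, the hypothesis of Lemma 3.4 holds for $A_0$ and for all its subsets in $\Sigma^+$. They are all $\frac12$-good by Lemma 3.2.

In either case, $A_0$ contains a set of positive measure whose subsets in $\Sigma^+$ are $c$-good for a common $c>0$. A maximal disjoint family of such sets proves the first assertion.

Suppose that $T$ is PP-narrow. Fix $\eta>0$ and choose $k$ with $2^{-k}\le\eta$. Any $G=G_0\in\Sigma^+$ can be halved successively, $G_0\supset G_1\supset\dots\supset G_k$, with each $\|T(2\cdot1_{G_i}-1_{G_{i-1}})\|$ as small as we wish. By telescoping, we can make $2^k1_{G_k}$ an $\eta$-spike on $G$. Summing these spikes over the cells of a partition shows that every set in $\Sigma^+$ is tame, with $H=2^k$. Apply Lemma 3.2. ∎

## 4. Construction of the subspace

We first remove the additive error in (G2). We use the standard device of perturbing by small disjointly supported functions.

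**Lemma 4.1.** *Let $A$ be $c$-good and let $0<\eta<1$. There are a finite family $(s_j)$ of $\eta$-spikes on $A$ satisfying* (G1) *and linearly independent simple functions $g_j\in L_1(A)$ of integral zero such that:*

*(a) $\|g_j-(s_j-1_A)\|\le\eta\lambda(A)$ for every $j$;*

*(b) $\omega(v,\eta\lambda(A))\ge c\|v\|$ for every $v\in\operatorname{span}\{g_j\}$;*

*(c) $\sum_j|a_j|\,\|Tg_j\|\le\eta\big\|\sum_ja_jg_j\big\|$ for all scalars $a_j$.*

*Proof.* Normalise $A$, put $\delta=\eta^2/10$, and take $(s_j)$ from the definition of goodness with parameter $\delta$. Choose disjoint sets $Q_j\subset A$ of positive measure whose union $Q$ satisfies
$$\lambda(Q)\le\delta,\qquad\int_Q|s_j-1|\le\delta\quad\text{for all }j.$$
If $\sigma_j$ is a $\delta$-spike on $Q_j$, then $\|\sigma_j-1_{Q_j}\|\ge2(1-\delta)\lambda(Q_j)\ge\lambda(Q_j)$. Thus
$$z_j=\frac{\sigma_j-1_{Q_j}}{\|\sigma_j-1_{Q_j}\|}$$
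has integral zero and norm one, and $\|Tz_j\|\le\delta$. Put $g_j=s_j-1+\eta z_j$. Then (a) holds and $\|Tg_j\|\le2\delta$.

Let $\sum_j|a_j|=1$, $v=\sum_ja_jg_j$ and $u=\sum_ja_j(s_j-1)$. We have
$$\|v\|\ge\int_Q|v|\ge\eta-\delta\ge\eta/2 .$$
This proves linear independence. It also proves (c), because $2\delta\le\eta^2/2$.

Let $B$ be given by (G2) for $u$. Then $\lambda(B\cup Q)\le2\delta\le\eta$. Since $v=u$ off $Q$,
$$\int_{B\cup Q}|v|\ge(c\|u\|-2\delta)+(\eta-\delta)\ge c(\|u\|+\eta)\ge c\|v\| .$$
This proves (b). ∎

### The blocks

Fix $0<\varepsilon\le\frac12$ and put
$$\eta_n=\varepsilon2^{-n-2}\quad(n\ge1),\qquad\tau_N=2\sum_{n\ge N}\eta_n .$$
Take $\Omega_m$ and $c_m$ from Proposition 3.5, and put $\Omega^{(m)}=\Omega_1\cup\dots\cup\Omega_m$. Fix a sequence of sets dense in the measure algebra.

We construct successively finer partitions $\mathcal G_n$ of $\Omega$ and finite-dimensional spaces $E_n$. We always require $\mathcal G_n$ to make $\Omega_1,\dots,\Omega_n$ and the first $n$ sets of the dense sequence measurable. Thus $(\mathcal G_n)$ is generating.

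Given $\mathcal G_n$, call a cell $I$ *active* if $I\subset\Omega_m$ for some $m\le n$. For each active cell, apply Lemma 4.1 with constant $c_m$ and parameter $\eta_n$, obtaining functions $s_{n,I,j}$ and $g_{n,I,j}$. Let $E_n$ be the span of all these $g_{n,I,j}$.

Choose $\mathcal G_{n+1}$ so that all elements of $E_n$ are measurable, and so that each cell $I$ of $\mathcal G_n$ is split into cells of measure at most $\eta_n\lambda(I)$.

Write $P_n=P_{\mathcal G_n}$ and $\Delta_n=P_{n+1}-P_n$, and define
$$Z=\overline{\operatorname{span}}\bigcup_nE_n .$$
The operator $\Delta_n$ is the identity on $E_n$ and vanishes on $E_k$ for $k\ne n$. Hence $(E_n)$ is a monotone finite-dimensional decomposition of $Z$, with coordinate projections $\Delta_n|_Z$.

Different cells are disjoint, so Lemma 4.1(c) gives
$$\sum_{I,j}|a_{I,j}|\,\|Tg_{n,I,j}\|\le\eta_n\Big\|\sum_{I,j}a_{I,j}g_{n,I,j}\Big\|.\tag{4.1}$$
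In particular $\|T\Delta_n|_Z\|\le2\eta_n$. Summing these finite-rank operators shows that
$$T|_Z\text{ is compact and }\|T|_Z\|\le\varepsilon.\tag{4.2}$$

Each active cell lies in a single $\Omega_m$. Therefore $Z^{(m)}:=1_{\Omega^{(m)}}Z$ is contained in $Z$. It is the closed span of those $g_{n,I,j}$ with $I\subset\Omega^{(m)}$.

### The Schur property

**Lemma 4.2.** *Let $c=\min\{c_1,\dots,c_m\}$. For all $z\in Z^{(m)}$ and $N\ge1$,*
$$c\,\|z-P_Nz\|\le\omega(z,\tau_N)+3\tau_N\|z\|.\tag{4.3}$$

*Proof.* By continuity we may assume that $z$ is a finite combination of the generators of $Z^{(m)}$. Write
$$v=z-P_Nz=\sum_{n=N}^Rd_n,\qquad d_n=\Delta_nz .$$

For each cell $I$ of $\mathcal G_n$, order the cells of $\mathcal G_{n+1}$ inside $I$ by decreasing value of $|d_n|$. Let $B_{n,I}$ be the union of the shortest initial segment of measure at least $\eta_n\lambda(I)$. Then $\lambda(B_{n,I})\le2\eta_n\lambda(I)$, and by Lemma 4.1(b),
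$$\int_{B_{n,I}}|d_n|\ge\omega(1_Id_n,\eta_n\lambda(I))\ge c\int_I|d_n|.\tag{4.4}$$
This is trivial on cells where $d_n=0$.

Put $B_n=\bigcup_IB_{n,I}$ and $B=\bigcup_{n=N}^RB_n$. Let $U_n$ be the complement of $\bigcup_{N\le i<n}B_i$. We have $P_n1_{B_n}\le2\eta_n$, so $P_N1_B\le\tau_N$ and $\lambda(B)\le\tau_N$.

The set $U_n$ is a union of cells of $\mathcal G_n$, and $\Omega\setminus B\subset U_n\setminus B_n$. By (4.4) and Lemma 2.2,
$$
\begin{aligned}
c\int_{\Omega\setminus B}|v|
&\le c\sum_n\int_{U_n\setminus B_n}|d_n|
\le(1-c)\sum_n\int_{U_n\cap B_n}|d_n|\\
&\le(1-c)\Big(\int_B|v|+\tau_N\|v\|\Big).
\end{aligned}
$$
Adding $c\int_B|v|$ gives $c\|v\|\le\int_B|v|+\tau_N\|v\|$. Finally, $\|v\|\le2\|z\|$ and
$$\int_B|v|\le\int_B|z|+\int|P_Nz|\,P_N1_B\le\omega(z,\tau_N)+\tau_N\|z\|.$$
This proves (4.3). ∎

**Lemma 4.3.** *The space $Z$ has the Schur property.*

*Proof.* Let $(z_k)$ be weakly null in $\operatorname{Ball}(Z)$. By the Dunford–Pettis theorem it is uniformly integrable.

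Fix $m$ and put $y_k=1_{\Omega^{(m)}}z_k$. This is a weakly null sequence in $Z^{(m)}$, so $\|P_Ny_k\|\to0$ for every $N$. By (4.3),
$$\min\{c_1,\dots,c_m\}\limsup_k\|y_k\|\le\sup_k\omega(z_k,\tau_N)+3\tau_N .$$
Letting $N\to\infty$ gives $\|y_k\|\to0$. Hence
$$\limsup_k\|z_k\|\le\sup_k\int_{\Omega\setminus\Omega^{(m)}}|z_k|.$$
The right side tends to zero as $m\to\infty$. ∎

### Richness

**Lemma 4.4.** *For every $A\in\Sigma^+$ and all large $n$, there are $v_n\in E_n$ with $\|v_n\|\le3$ and functions $0\le\sigma_n\in L_1(A)$ such that*
$$\int\sigma_n=\lambda(A),\qquad\lambda(\sigma_n>0)\to0,\qquad\|\sigma_n-1_A-v_n\|\to0 .$$
*In particular, $Z$ is rich.*

*Proof.* Choose unions $A_n$ of active cells of $\mathcal G_n$ with $\lambda(A\triangle A_n)\to0$. For each cell $I\subset A_n$, condition (G1) provides an index $j(I)$ with
$$\int_{I\setminus A}s_{n,I,j(I)}\le\lambda(I\setminus A)+\eta_n\lambda(I).$$
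Indeed, a convex combination of the $s_{n,I,j}$ satisfies this inequality. Put
$$f_n=\sum_{I\subset A_n}s_{n,I,j(I)},\qquad v_n=\sum_{I\subset A_n}g_{n,I,j(I)}.$$
Then $f_n\ge0$, $\lambda(f_n>0)\le\eta_n$, $\int f_n=\lambda(A_n)$ and $\int_{\Omega\setminus A}f_n\to0$. By Lemma 4.1(a), $\|f_n-1_{A_n}-v_n\|\le\eta_n$, so $\|v_n\|\le3$.

For large $n$, put $\sigma_n=\lambda(A)\,1_Af_n/\int_Af_n$. Then $\|\sigma_n-f_n\|\to0$, and the stated properties follow. Richness follows from (N). ∎

## 5. Proofs of Theorems A and B and Corollary D

**Proof of Theorem B.** If $T$ is narrow, rescale it so that $\|T\|\le1$. The required subspace is given by (4.2) and Lemmas 4.3 and 4.4.

Conversely, let $T$ be compact on a rich subspace. For every $\varepsilon>0$, that subspace has a finite-codimensional subspace $Y$ with $\|T|_Y\|\le\varepsilon$, and $Y$ is rich. Given $A\in\Sigma^+$, apply (N) to the quotient map onto $L_1/Y$. The resulting functions satisfy $\operatorname{dist}(s_n-1_A,Y)\to0$, so
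$$\limsup_n\|T(s_n-1_A)\|\le2\varepsilon.$$
Since $\varepsilon$ is arbitrary, $T$ satisfies (N). ∎

**Proof of Theorem A.** The equivalence of (i) and (ii) is the theorem of [KKW]. Condition (iii) implies (i), because a superspace of a rich subspace is rich.

Assume (i). Carry out Section 4 for the quotient map $T:L_1\to L_1/X$, with $\varepsilon=\frac12$. For each generator $g=g_{n,I,j}$ choose $x_g\in X$ with $\|x_g-g\|\le2\|Tg\|$.

Define a linear map $K_n:E_n\to L_1$ by $K_ng=x_g-g$. By (4.1), $\|K_n\|\le2\eta_n$. Hence
$$K=\sum_nK_n\Delta_n:Z\to L_1$$
is compact, with $\|K\|\le4\sum_n\eta_n=\frac12$.

Thus $\mathrm{Id}+K$ is an isomorphism of $Z$ onto a closed subspace $Z'$ of $X$. In particular, $Z'$ has the Schur property and a finite-dimensional decomposition. For the vectors in Lemma 4.4 we have $\|Kv_n\|\le6\eta_n\to0$. Therefore $\operatorname{dist}(\sigma_n-1_A,Z')\to0$, and $Z'$ is rich by (N). ∎

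**Proof of Corollary D.** Let $Z$ be a rich subspace with the Schur property. The quotient map $q:L_1\to L_1/Z$ is narrow.

Suppose that it is PP-narrow, and let $(\mathcal G_k)$ be a generating sequence of partitions of $\Omega$. Applying the definition on each cell gives functions $r_k$ with $|r_k|=1$, $P_{\mathcal G_k}r_k=0$ and $\|qr_k\|\to0$. The sequence $(r_k)$ is normalised and weakly null, and its distance from $Z$ tends to zero. This contradicts the Schur property. ∎

## 6. The sharp constants: proof of Theorem C

Suppose that the quotient map onto $L_1/X$ is PP-narrow. By Proposition 3.5 we may take $\Omega_1=\Omega$ and $c_1=\frac12$. Then (4.3) becomes
$$\|z-P_Nz\|\le2\omega(z,\tau_N)+6\tau_N\|z\|\qquad(z\in Z).$$
Let $Z'=(\mathrm{Id}+K)Z\subset X$ be the rich subspace from the proof of Theorem A. Since $K$ is compact,
$$\|(\mathrm{Id}-P_N)K\|\to0,\qquad\sup_{z\in\operatorname{Ball}(Z)}\omega(Kz,\tau_N)\to0 .$$
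Also $\|z\|\le2\|z+Kz\|$. Hence there are positive numbers $\kappa_N\to0$ such that
$$\|y-P_Ny\|\le2\omega(y,\tau_N)+\kappa_N\|y\|\qquad(y\in Z').\tag{6.1}$$
We show that $Z'$ has properties (a) and (b).

**Property (a).** The space $Y=Z'\cap\ker P_N$ has finite codimension in $Z'$. It is therefore rich, and $\frac12\operatorname{Ball}(L_1)\subset C_Y$.

For $y\in\operatorname{Ball}(Y)$, inequality (6.1) gives $\omega(y,\tau_N)\ge\frac12(1-\kappa_N)\|y\|$. So there is a set $B$ with
$$\lambda(B)\le\tau_N,\qquad\|y1_{\Omega\setminus B}\|\le\tfrac12+\kappa_N.$$
Take $N$ large.

**Property (b).** For a bounded sequence $(y_k)$ in $Z'$, put
$$d=\sup_{\|\varphi\|_\infty\le1}\limsup_k\Big|\int\varphi y_k\Big| .$$
Since $P_N$ is a finite-rank contraction, $\limsup_k\|P_Ny_k\|\le d$. We also have the standard estimate
$$\lim_{\tau\downarrow0}\limsup_k\omega(y_k,\tau)\le d.\tag{6.2}$$

To verify it, suppose that the left side exceeds $\alpha$. Choose indices $k_1<k_2<\cdots$ and sets $B_i$, with measures decreasing so rapidly that
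$$\int_{B_i}|y_{k_i}|>\alpha,\qquad\int_{\bigcup_{l>i}B_l}|y_{k_i}|\le1/i .$$
The sets $D_i=B_i\setminus\bigcup_{l>i}B_l$ are disjoint. Choose $\varphi_i$ with $|\varphi_i|\le1_{D_i}$ and $\int\varphi_iy_{k_i}\ge\alpha-1/i$. Then choose signs $\epsilon_i$ successively so that
$$\Big|\int\sum_{l\le i}\epsilon_l\varphi_l\,y_{k_i}\Big|\ge\alpha-1/i .$$
The function $\varphi=\sum_l\epsilon_l\varphi_l$ satisfies $\|\varphi\|_\infty\le1$ and $|\int\varphi y_{k_i}|\ge\alpha-2/i$. Thus $d\ge\alpha$, which proves (6.2).

Letting first $k\to\infty$ and then $N\to\infty$ in (6.1), we obtain
$$\limsup_k\|y_k\|\le3d.\tag{6.3}$$
Given a bounded sequence $(x_n)$ in $Z'$, choose $m_k,n_k\to\infty$ such that $y_k=x_{m_k}-x_{n_k}$ satisfies $\|y_k\|\to\operatorname{ca}(x_n)$. For this sequence,
$$d\le\sup_{\varphi\in\operatorname{Ball}((Z')^*)}\operatorname{ca}(\varphi(x_n)).$$
So (6.3) shows that $Z'$ is $3$-Schur.

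**Optimality.** We use the following observation. If $|f_k|\le F\in L_1$ and $e_k\to0$ in measure, then
$$0\le\|f_k\|+\|e_k\|-\|f_k+e_k\|\le2\int\min\{F,|e_k|\}\to0.\tag{6.4}$$

Let $W$ be a rich subspace that is $c$-Schur. Fix $x\in W$ with $\|x\|=1$, and fix $0<\eta<1$. Let $B_k$ occupy the proportion $\eta$ of each cell of the $k$th partition in a generating sequence, and put $b_k=\eta^{-1}1_{B_k}$.

In the weak\* topology of $L_\infty$ we have $b_k\to1$ and $|1-b_k|\to2(1-\eta)$. Hence $x(1-b_k)$ is weakly null, and
$$\|xb_k\|\to1,\qquad\|x(1-b_k)\|\to2(1-\eta).$$
Both $xb_k$ and $x(1-b_k)$ are dominated by $|x|/\eta$.

Since $\frac12\operatorname{Ball}(L_1)\subset C_W$, there are $x_k\in W$ with $\|x_k\|\le2\|xb_k\|$ such that $e_k=x_k-xb_k\to0$ in measure. By (6.4), after passing to a subsequence, $\|e_k\|\to e$ for some $e\le1$.

The vectors $y_k=x-x_k=x(1-b_k)-e_k$ belong to $W$. By (6.4),
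$$\|y_k\|\to2(1-\eta)+e .$$
On the other hand, $\limsup_k|\varphi(y_k)|\le e$ for every functional $\varphi$ of norm at most one. Applying the $c$-Schur inequality to $y_1,-y_1,y_2,-y_2,\dots$ gives
$$2(1-\eta)+e\le ce.$$
Since $0\le e\le1$, this forces $c\ge3-2\eta$. Letting $\eta\to0$ gives $c\ge3$. ∎

**Remark 6.1 (separability is necessary).** If $\lambda$ is a nonatomic probability measure and $L_1(\lambda)$ is nonseparable, then no rich subspace $Z$ has the Schur property.

First, $Z$ is nonseparable. Otherwise all its elements, and hence all elements of $C_Z\supset\frac12\operatorname{Ball}(L_1)$, would be measurable for one countably generated $\sigma$-algebra, modulo null sets.

Thus $\operatorname{Ball}(Z)$ contains an uncountable $\frac12$-separated set. The decreasing rearrangements of the moduli of its members lie in the separable space $L_1[0,1]$. So some sequence of distinct members has norm-convergent rearrangements. This sequence is uniformly integrable and therefore has a weakly convergent subsequence, which cannot converge in norm.
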